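# The Efficiency–Incentive Frontier of Large Double Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double auction with voluntary participation and no deficit must either forgo some gains from trade or give traders some reason to misreport. We study this trade-off for $N$ buyers and $N$ sellers, in the worst case over priors with a bounded likelihood ratio. Carroll located the frontier up to a factor of $\log N$. We determine its order and its leading constant. Suppose the expected loss of gains from trade may be $\eta=o(N^{-1/2})$, and let $K=\log_2\frac{\ln(1/\eta)}{\ln(1/(\eta\sqrt N))}$. Away from the jumps of $\lceil K\rceil$, the smallest achievable gain from misreporting is asymptotic to $\kappa/(2\lceil K\rceil\sqrt N)$, for an explicit constant $\kappa$. In particular, the loss and the gain can both be $o(N^{-1/2})$: the least value of their maximum is asymptotic to $\kappa/(2\sqrt N\log_2\ln N)$. The lower bound holds even when the designer knows the prior. The matching mechanism is prior-free, ex post individually rational and exactly budget balanced.

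## 1. Introduction

Call markets for securities and electricity collect bids from both sides and clear them at one price. Their designers face the obstruction of Myerson and Satterthwaite (1983): efficiency, truthfulness, voluntary participation and budget balance cannot all hold. Each of the two standard responses keeps one of the first two properties exactly. The uniform-price double auction carries out every valuable trade but lets traders move the price. McAfee's (1992) auction is truthful but may drop a trade. A designer who tolerates small violations of both properties has more options, which raises the following question.

> *If a large market may lose a given amount of surplus, how small can the incentive to misreport be made?*

We take $N$ buyers and $N$ sellers with independent values. The *susceptibility* of a mechanism is the largest expected gain that a trader can obtain by misreporting. Its *inefficiency* is the expected loss of total gains from trade. Both are evaluated in the worst case over priors.

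**Existing benchmarks.** The question is due to Carroll (2012). He shows that the uniform-price auction has susceptibility $O(N^{-1/2})$ and that McAfee's auction has inefficiency $O(N^{-1/2})$. He also shows that no mechanism brings both quantities below order $N^{-1/2}/\log N$. This leaves open whether any mechanism beats the two standard ones in order. (We quote his bounds from memory and only for comparison. The model is stated in full below, and no proof relies on them.)

**Contributions.** We show that neither benchmark has the right order. The least possible maximum of susceptibility and inefficiency is of order $1/(\sqrt N\log\log N)$, and we find the constant.

We also determine the frontier for smaller inefficiencies, where it is a staircase.

| Allowed inefficiency | Least susceptibility, in units of $\kappa/(2\sqrt N)$ |
|---|---|
| $o(1/N)$, including $0$ | $1$ |
| $N^{-\beta}$ with $2/3<\beta<1$ | $1/2$ |
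| $N^{-\beta}$ with $4/7<\beta<2/3$ | $1/3$ |
| $N^{-\beta}$ with $8/15<\beta<4/7$ | $1/4$ |
| $N^{-1/2}/\ln N$ | $1/\log_2\ln N$ |

The lower bound (Theorem 1) adds up incentive constraints along a short path of rare types. It implies that the midpoint-price auction is asymptotically the least manipulable efficient mechanism (Theorem 2). The upper bound (Theorem 3) adds two features to that auction: a small fee that is phased in by steps, and the occasional cancellation of one nearly worthless trade. Theorem 4 combines the bounds.

### 1.1 Literature Review

The $k$-double auction was studied by Chatterjee and Samuelson (1983) and Wilson (1985). Gresik and Satterthwaite (1989), Rustichini et al. (1994) and Satterthwaite and Williams (2002) give rates of convergence to efficiency in exact equilibrium. Babaioff and Nisan (2004) randomize trade reduction to exchange efficiency for revenue. Recent work treats second-best gains from trade (Bei et al. 2026) and the smallest ex post deficit of efficient mechanisms (Le et al. 2026). These papers impose incentive constraints exactly.

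Lubin and Parkes (2012) survey approximate incentive compatibility, and Azevedo and Budish (2019) study it in large markets. The closest work to ours is Carroll (2012), whose formulation we follow.

Our proofs use two techniques from Balseiro, Besbes and Castro (2024), who treat one buyer and a known prior. The first keeps approximate incentive constraints only along a path with unequal steps, balancing the number of steps against their length. The second randomizes the allocation of lower types in order to charge higher types more. We also compare payoffs with those of the Vickrey–Clarke–Groves (VCG) mechanism, as in Williams (1999). Grids with repeated squaring similar to ours appear in batched learning (Perchet et al. 2016).

## 2. Problem Formulation

There are $N$ buyers, who each want one unit, and $N$ sellers, who each own one. Utilities are quasilinear and measured relative to no trade. Values are independent and lie in $[0,1]$. Buyers' values have law $F$ and sellers' values have law $G$. Fix $\lambda\ge1$.

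**Assumption 1.** $F(B)\le\lambda G(B)$ and $G(B)\le\lambda F(B)$ for every Borel set $B$.

Let $\mathcal F_\lambda$ be the set of such priors. The case $\lambda=1$ is $F=G$.

A mechanism maps bids in $[0,1]^{2N}$ to a lottery over trades and payments, with equally many units bought and sold. It is *admissible* if, in every outcome, it runs no deficit and gives every truthful trader a nonnegative payoff.

At a given prior, the *susceptibility* is the supremum, over traders, values and bids, of the interim gain from misreporting when all others are truthful. The *inefficiency* is the expected first-best gains from trade minus the expected gains from trade under truthful bidding. Payments do not enter it. Write $\mathrm{Sus}(M)$ and $\mathrm{Ineff}(M)$ for the suprema over $\mathcal F_\lambda$. The designer's problem is

$$\sigma^*(\eta)=\inf\{\mathrm{Sus}(M): M\text{ admissible},\ \mathrm{Ineff}(M)\le\eta\}.$$

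**Notation.** Put

$$\tau=N^{-1/2},\qquad L=\frac{\tau}{\eta},\qquad \kappa=\frac{1+\lambda}{2\sqrt{\pi\lambda}}.$$

The letter $C$ denotes constants that depend only on $\lambda$. Throughout, $N$ exceeds a threshold that depends only on $\lambda$. Unless a sequence $\eta_N$ has been fixed, $o(1)$ terms are uniform in all parameters other than $\lambda$.

### 2.1 Initial Remarks on Ranks and Thresholds

Give each trader an independent uniform label in $[0,1]$, and rank traders by bid and then by label. The *midpoint auction* lets the buyers among the top $N$ buy and the sellers among the bottom $N$ sell. We call these traders *winners*. The price $p$ is the average of the $N$th and $(N+1)$st highest bids. This auction is admissible and efficient.

Replacing every value and label $t$ by $1-t$ and exchanging buyers with sellers preserves the model. We call this *reflection*. It allows us to argue for buyers only.

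Fix a buyer, and let $z_1\ge\dots\ge z_{2N-1}$ be the other traders' bids. His *threshold* is $\theta=z_N$. Let $D(t)$ be the number of other bids strictly above $t$. If he wins with bid $b$, the price is

$$p=\frac{\theta+\min(b,z_{N-1})}2=\theta+\frac12\int_0^b\mathbf 1\{D(t)=N-1\}\,dt.\tag{1}$$

The integral vanishes if he loses. We need two estimates for truthful bids, valid for every prior in $\mathcal F_\lambda$.

**Lemma 1 (Counts).** *Take between $N-2$ and $N$ traders from each side, and let $X$ be the number whose value–label pair lies in a given set. For integers $i,i'\in[3N/4,5N/4]$:*

*(a) $\mathbb P(X=i)\le C\tau$, and $\mathbb P(X=N-1)\le(\kappa+o(1))\tau$;*

*(b) $|\mathbb P(X=i)-\mathbb P(X=i')|\le C|i-i'|/N$.*

**Lemma 2 (Nearest Seller).** *Let $\theta_s$ be the highest bid of a seller among ranks $N,\dots,2N-1$ of the other traders. Then $\mathbb E[\theta-\theta_s]\le C\tau$.*

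Such a seller exists because there are only $N-1$ other buyers. Proofs not given in the text are in the appendices.

## 3. Lower Bound

Our first result applies to a wider class than the admissible mechanisms.

**Theorem 1 (Susceptibility Lower Bound).** *Let $R\ge2$ and $0<\eta\le\tau/R^3$, and put*

$$J_-=\left\lceil\log_2\left(1+\frac{\ln(R\sqrt N)}{\ln(L/R^2)}\right)\right\rceil .$$

*There is a prior in $\mathcal F_\lambda$ with the following property. If, at that prior, a mechanism is interim individually rational, has no expected deficit and has inefficiency at most $\eta$, then its susceptibility $\sigma$ at that prior satisfies*

$$\sigma\ge\Big(1-\frac CR-o(1)\Big)\frac{\kappa\tau}{2J_-}.$$

### 3.1 Main Proof Ideas

Most traders will have value $0$ or $1$, which makes the VCG deficit as large as possible. A few rare types in between force the mechanism to leave the others almost their VCG payoffs.

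**The hard prior.** In this section write $J=J_-$. Put $\omega=R^2/L\le1/R$ and

$$v_i=4^{-i}\omega^{2^i-1}\quad(0\le i\le J),\qquad n_i=\frac{2^{-i}}{R\,v_{i-1}}\quad(1\le i\le J).$$

The number $J$ is the least integer with $\omega^{2^J-1}\le\tau/R$. Hence $v_J\le\tau/R$, $n_i\le2^{i-2}\sqrt N$ and $2^J\le C\ln N$. It follows that $r=\sum_i n_i/N=o(1)$.

Let $F$ put mass $n_i/N$ on each of $v_i$ and $1-v_i$, for $1\le i\le J$. Let it put mass $(1-2r)/(1+\lambda)$ on $1$ and mass $\lambda(1-2r)/(1+\lambda)$ on $0$. Let $G$ be the reflection of $F$. This prior lies in $\mathcal F_\lambda$, and

$$q:=F((1/2,1])=\frac1{1+\lambda}+o(1).$$

Fix a mechanism as in the theorem. Let $x(v)$ and $u(v)$ be the purchase probability and interim payoff of a truthful buyer with value $v$, averaged over the $N$ buyers. Then $u\ge0$, and

$$u(v)\ge u(b)+(v-b)\,x(b)-\sigma\tag{2}$$

for $v,b$ in the support. The VCG payoff is $u^*(v)=\mathbb E(v-\theta)^+$.

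**Path of incentive constraints.** The masses $n_i$ are small enough that rare types seldom set the price. They are also large enough that the mechanism cannot afford to exclude these types.

**Lemma 3 (Allocation on the Path).** *For $1\le i\le J$, both $\mathbb P(\theta=v_i)$ and $\mathbb P(\theta=1-v_i)$ are at most $Cn_i\tau$. Moreover,*
$$x(v_i)\ge\mathbb P(\theta\le v_i)-Cn_i\tau.$$

We apply (2) only along $v_J,v_{J-1},\dots,v_1$ and then from $v_1$ to a high type. Each step costs $\sigma$, and the remaining errors form a geometric series.

**Lemma 4 (Payoffs along the Path).** *Every $v>0$ in the support satisfies $u^*(v)-u(v)\le J\sigma+C\tau/R$.*

**Budget.** The mechanism cannot pay everyone as much as VCG does.

**Lemma 5 (VCG Deficit).** *The sum of all traders' expected VCG payoffs exceeds the expected first-best gains from trade by at least $(1-1/R-o(1))Nq\kappa\tau$.*

*Proof of Theorem 1.* A buyer has positive value with probability $q+r$, and $u^*(0)-u(0)\le0$. By Lemma 4 and reflection, total expected payoffs fall short of total expected VCG payoffs by at most $2N(q+r)(J\sigma+C\tau/R)$. Since there is no expected deficit, total expected payoffs are at most the expected first-best gains from trade. Lemma 5 gives

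$$2N(q+r)(J\sigma+C\tau/R)\ge(1-1/R-o(1))Nq\kappa\tau .$$

Rearranging proves the theorem. ∎

## 4. Performance of Efficient Mechanisms

Before allowing any real inefficiency, we identify the best that can be done without it.

**Theorem 2 (Efficient Mechanisms).** *The midpoint auction has susceptibility at most $(\kappa+o(1))\tau/2$. If $0\le\eta_N=o(1/N)$, then $\sigma^*(\eta_N)\sim\kappa\tau/2$.*

*Proof.* By (1), a buyer with value $v$ who bids $b$ expects

$$\mathbb E[(v-\theta)\mathbf 1\{\text{win}\}]-\frac12\int_0^b\mathbb P(D(t)=N-1)\,dt .$$

The first term is maximized at $b=v$. By Lemma 1(a), the subtracted term lies between $0$ and $(\kappa+o(1))\tau/2$. This proves the upper bound.

For the lower bound we may assume $\eta_N>0$, since $\sigma^*$ is nonincreasing. For each fixed $R$ we eventually have $L\ge R^3\sqrt N$, and then $J_-=1$. Apply Theorem 1 and let $R\to\infty$. ∎

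Thus any first-order improvement on the midpoint auction must sacrifice trade.

## 5. Near-Optimal Mechanisms

Let $S=\lceil\ln N\rceil$.

**Theorem 3 (Susceptibility Upper Bound).** *Let $0<\eta\le\tau$, and put*

$$J_+=1+\left\lfloor\log_2\left(1+\frac{\ln(\sqrt N/S^7)}{\ln(LS^{18})}\right)\right\rfloor .$$

*There is an admissible, exactly budget-balanced mechanism $M$ with*

$$\mathrm{Ineff}(M)\le\eta\qquad\text{and}\qquad\mathrm{Sus}(M)\le(1+o(1))\frac{\kappa\tau}{2J_+}.$$

*It depends only on $N$ and $\eta$.*

Theorems 1 and 3 together give the frontier. For $0<\eta<\tau$, define

$$K=\log_2\frac{\ln(1/\eta)}{\ln(1/(\eta\sqrt N))}=\log_2\left(1+\frac{\ln\sqrt N}{\ln L}\right).$$

**Theorem 4 (The Frontier).**

*(i) There is $c>0$, depending only on $\lambda$, such that $\sigma^*(\eta)=\Theta(\tau/\lceil K\rceil)$ uniformly over $0<\eta\le c\tau$.*

*(ii) Let $0<\eta_N=o(\tau)$. If $K\to\infty$, or if $K$ stays bounded away from the positive integers, then*

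$$\sigma^*(\eta_N)\sim\frac{\kappa}{2\lceil K\rceil\sqrt N}.$$

*(iii) Over admissible mechanisms,*

$$\inf_M\max\{\mathrm{Sus}(M),\mathrm{Ineff}(M)\}\sim\frac{\kappa}{2\sqrt N\,\log_2\ln N}.$$

For $\eta=N^{-\beta}$ we have $K=\log_2\frac{2\beta}{2\beta-1}$, which gives the middle rows of the table in the introduction.

### 5.1 Proof of Theorem 3

We first describe the idea informally. A fee that decreases with the bid can offset a buyer's gain from lowering the price. Buyers who barely win cannot afford such a fee, so it must be phased in, and other buyers can then avoid it by bidding just above the threshold.

We phase the fee in by $J$ equal increments, at margins $m_1\ll\dots\ll m_J$ above the threshold. Avoiding one increment gains about $\tau/J$. To avoid two, a buyer must shade by about $m_{j+1}$ and end with a margin of at most $m_j$. A cancellation probability of about $\tau/m_{j+1}$ deters this. It is enough to expose about $1/m_{j+1}$ buyers to that risk, at an efficiency cost of about $\tau m_j/m_{j+1}^2$. This leads to the recursion $m_j\approx m_{j+1}^2/L$.

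#### 5.1.1 Step 1: The Mechanism

In this section write $J=J_+$, and note that $J=o(S)$. Define

$$W=\lceil\sqrt N/S^2\rceil,\qquad m_j=S^{-3}(LS^{18})^{1-2^{J-j}}\quad(1\le j\le J),$$

$$\delta_j=\frac{\eta}{S^2m_j},\qquad k_j=\left\lceil\frac{S^7}{m_{j+1}}\right\rceil\quad(1\le j<J).$$

These choices give

$$m_J=S^{-3},\qquad m_1\ge S^4\tau\ge\frac1W,\qquad m_j\le\frac{m_{j+1}}4,\qquad m_{j+1}^2=LS^{15}m_j,\tag{3}$$

and therefore

$$\delta_j=\frac{S^{13}\tau}{m_{j+1}^2}\le S^{-6},\qquad S^7\le k_j\le N^{1/4}\le W.\tag{4}$$

For a given buyer, define

$$h(y)=\frac{\#\{j:y>m_j\}}J,\qquad g(t)=\frac{\mathbf 1\{\theta+m_J<t<z_{N-W}\}}{2W},\qquad A=\int_0^1g(t)\,dt\le\frac1{2W}.$$

The function $g$ and the number $A$ depend only on the other traders' bids. The buyer's *fee* at bid $b$ is

$$\phi(b)=A\,h(b-\theta)-\int_0^bg(t)\,dt .$$

Sellers' fees are defined by reflection. The mechanism has four stages.

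1. **Clearing.** Find the winners and the price $p$ of the midpoint auction.
2. **Cancellation.** Draw at most one test, independently of the bids. For each $j<J$, the buyer test of level $j$ and its reflection each have probability $\delta_j$. The buyer test lists the winning buyers with bids at most $p+m_j$, in decreasing order of rank, and picks a position uniformly from $\{1,\dots,k_j\}$. If that position is occupied and the highest-ranked winning seller bid at least $p-m_j$, then that buyer and that seller do not trade.
3. **Payment.** All remaining winners trade at price $p$ and pay their fees.
4. **Rebate.** The fees are divided equally among all $2N$ traders.

By (4), the test probabilities sum to less than one.

#### 5.1.2 Step 2: Feasibility

**Proposition 1 (Feasibility and Efficiency).** *The mechanism is admissible and exactly budget balanced. Each rebate is at most $1/(2N)$. At every bid profile, the expected reported surplus of the cancelled trade is at most $\eta/S$.*

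In particular, $\mathrm{Ineff}(M)\le\eta$.

#### 5.1.3 Step 3: Incentives

Fix a prior, a buyer, his value $v$ and his label, and let the others bid truthfully. All bounds below are uniform in the label, so they survive averaging over it. Put

$$\Lambda(v,b)=\mathbb E\big[(v-\theta)^+\,\mathbf 1\{\text{he does not trade when bidding }b\}\big].$$

The next result says that the integral in the fee offsets the buyer's effect on the price, so that only the step function $h$ matters.

**Proposition 2 (Reduction to the Steps).** *We have $\mathbb EA\le(\kappa+o(1))\tau/2$. The gain from bidding $b$ instead of $v$ is at most*

$$\mathbb E[A\Delta]-\Lambda(v,b)+C\tau/S,\qquad\text{where }\Delta=h(v-\theta)-h(b-\theta).$$

For $j<J$, let $\mathcal E_j(b)$ be the event that bid $b$ wins, $b-\theta\le m_j$ and $A>0$. A bid for which this event is not negligible risks losing the trade.

**Proposition 3 (Deterrence).** *If $\mathbb P(\mathcal E_j(b))\ge S^{-3}$, then*

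$$\mathbb P(\text{he does not trade when bidding }b,\ \ \theta\le b+m_j)\ge\frac4{Wm_{j+1}}.$$

We now complete the proof of Theorem 3. If $b\ge v$, then $\Delta\le0$ and the gain is at most $C\tau/S$. If $b<v$, then $0\le\Delta\le1$, and we split $\mathbb E[A\Delta]$ over three events.

*The bid loses.* If $\Delta>0$, then $v-\theta>m_1\ge2A$. So this event contributes at most $\Lambda(v,b)/2$.

*The bid wins and $\Delta\le1/J$.* This event contributes at most $\mathbb EA/J$.

*The bid wins, $\Delta\ge2/J$ and $A>0$.* Here some $l<J$ satisfies $b-\theta\le m_l$ and $v-\theta>m_{l+1}$, so $v-b\ge m_{l+1}/2$. Let $j<J$ be the largest index with $v-b\ge m_{j+1}/2$; if there is none, the event is empty. The index $j$ is not random, and the event is contained in $\mathcal E_j(b)$. Its contribution is therefore at most $\mathbb P(\mathcal E_j(b))/(2W)$.

If $\mathbb P(\mathcal E_j(b))<S^{-3}$, this is at most $\tau/S$. Otherwise Proposition 3 applies. On the event in that proposition,

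$$v-\theta\ge m_{j+1}/2-m_j\ge m_{j+1}/4 .$$

Hence $\Lambda(v,b)\ge1/W$, and the contribution is at most $\Lambda(v,b)/2$.

Adding the three contributions and using Proposition 2, the gain is at most $\mathbb EA/J+C\tau/S$. Since $J=o(S)$, this is at most $(1+o(1))\kappa\tau/(2J)$. Reflection covers the sellers. ∎

## 6. Conclusion

The best simultaneous guarantee for efficiency and incentives in a large double auction is of order $1/(\sqrt N\log\log N)$. More generally, an inefficiency allowance determines how many fee increments a mechanism can sustain, and the least susceptibility is inversely proportional to that number.

We have not determined the leading constant at the jumps of the staircase, or when $\eta$ is a fixed multiple of $N^{-1/2}$. The results are asymptotic. The powers of $\ln N$ in the mechanism were chosen to simplify the proof, and they make the required market size very large. Finally, inefficiency is evaluated under truthful bidding, and we make no claim about exact equilibria of the mechanism.

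## Appendix A. Proofs for Section 2

We use the local limit theorem for Bernoulli sums (see Pitman 1997, or Fountoulakis et al. 2020, Theorem 6.3). There is an absolute constant $C_0$ such that every sum $X$ of independent Bernoulli variables, with mean $\mu$ and variance $s^2>0$, satisfies

$$\left|\mathbb P(X=i)-\frac{e^{-(i-\mu)^2/(2s^2)}}{\sqrt{2\pi}\,s}\right|\le\frac{C_0}{s^2}\qquad\text{for all integers }i.\tag{5}$$

**Proof of Lemma 1.** Let $\alpha$ and $\alpha'$ be the probabilities of the set for a buyer and for a seller. Their ratio, and that of their complements, lies in $[1/\lambda,\lambda]$ whenever it is defined. Also $s^2\le N/2$.

If $\mu\notin[N/2,3N/2]$, Chebyshev's inequality gives $\mathbb P(X=i)\le8/N$ throughout the stated range, and all claims follow.

Otherwise $\alpha+\alpha'$ and $(1-\alpha)+(1-\alpha')$ are both at least $1/3$. Each of the four probabilities is then at least $1/(3(1+\lambda))$, so $s^2\ge N/C$. The normal density is bounded and Lipschitz, so (5) gives (b) and the first part of (a).

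For the second part of (a), the Gaussian term is $o(\tau)$ if $|\mu-N|>N^{3/4}$. If not, then $\alpha'=1-\alpha+o(1)$, so $\alpha$ lies within $o(1)$ of $[\frac1{1+\lambda},\frac\lambda{1+\lambda}]$. Consequently

$$s^2=2N\alpha(1-\alpha)+o(N)\ge(1-o(1))\frac{2\lambda N}{(1+\lambda)^2}=(1-o(1))\frac N{2\pi\kappa^2},$$

and (5) gives the claim. ∎

**Proof of Lemma 2.** Condition on the ordered list of the other traders' value–label pairs. The probability of an assignment of roles to ranks is proportional to the product of $dF/dG\in[1/\lambda,\lambda]$ over the buyers' ranks.

Condition further on ranks $N,\dots,a-1$ being buyers. Take an assignment with a buyer at rank $a$, and swap that role with one of the $N$ sellers. The weight is multiplied by at least $\lambda^{-2}$, and each resulting assignment arises in at most $N$ ways. So rank $a$ holds a buyer with conditional probability at most $\rho=\lambda^2/(1+\lambda^2)$.

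Thus ranks $N,\dots,N+i-1$ are all buyers with probability at most $\rho^i$, given the list. Hence

$$\mathbb E[\theta-\theta_s]\le\sum_{i=1}^{N-1}\rho^i\,\mathbb E[z_{N+i-1}-z_{N+i}]=\sum_{i=1}^{N-1}\rho^i\int_0^1\mathbb P(D(t)=N+i-1)\,dt .$$

Each integral is at most $C\tau$ for $i\le N/4$, by Lemma 1, and at most $1$ otherwise. The sum is therefore at most $C\tau$. ∎

## Appendix B. Proofs for Section 3

**Proof of Lemma 3.** Let $t\in\{v_i,1-v_i\}$. The event $\theta=t$ requires some other trader to have value $t$ and to be outranked by exactly $N-1$ of the remaining $2N-2$. Condition on that trader's label and apply Lemma 1(a). A union bound gives $\mathbb P(\theta=t)\le Cn_i\tau$.

Next fix a profile of values $w_a$, and let $w$ be the $(N+1)$st highest. Let $y_a$ and $y_a^*$ indicate whether trader $a$ ends with a unit under the mechanism and under the first best. Each family sums to $N$, so the welfare loss equals

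$$\sum_a(w_a-w)(y_a^*-y_a),$$

and every term is nonnegative.

Consider a buyer with value $v_i$ and threshold $\theta<v_i$. Then $w=\theta\le v_i/2$, by the spacing of the support. If he does not buy, his term is at least $v_i/2$. Taking expectations and summing over buyers,

$$\eta\ge\frac{n_iv_i}2\big(\mathbb P(\theta<v_i)-x(v_i)\big).$$

Since $v_{i-1}^2/v_i=16\cdot4^{-i}/\omega$, we have $2\eta/(n_iv_i)=32n_i\tau$. Combining this with the bound on $\mathbb P(\theta=v_i)$ proves the lemma. ∎

**Proof of Lemma 4.** Put $d=u^*-u$. Individual rationality gives $d(v_J)\le v_J\le\tau/R$.

For $2\le i\le J$, the threshold has no mass in $(v_i,v_{i-1})$, so

$$u^*(v_{i-1})-u^*(v_i)=(v_{i-1}-v_i)\,\mathbb P(\theta\le v_i).$$

By (2) and Lemma 3,

$$d(v_{i-1})\le d(v_i)+\sigma+Cv_{i-1}n_i\tau=d(v_i)+\sigma+C2^{-i}\tau/R .$$

For $v>1/2$ in the support,

$$u^*(v)-u^*(v_1)\le(v-v_1)\,\mathbb P(\theta\le v_1)+\sum_{i=1}^Jv_i\,\mathbb P(\theta=1-v_i).$$

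The last sum is at most $C\tau/R$, by Lemma 3 and $v_in_i\le2^{-i}/R$. Using (2), Lemma 3 and $n_1=1/(2R)$, we obtain $d(v)\le d(v_1)+\sigma+C\tau/R$.

Every positive type is reached from $v_J$ in at most $J$ steps. Summing the inequalities proves the lemma. ∎

**Proof of Lemma 5.** Let $Z_N\ge Z_{N+1}$ be the two middle values among all $2N$ traders, and let $T$ be the number of first-best trades. In VCG, trading buyers pay $Z_{N+1}$ and trading sellers receive $Z_N$. Total payoffs therefore exceed the gains from trade by $T(Z_N-Z_{N+1})\ge0$.

Let $H$ be the event that exactly $N$ values exceed $1/2$. On $H$, the gap $Z_N-Z_{N+1}$ is at least $1-2v_1\ge1-1/R$, and $T$ is the number of buyers above $1/2$. With independent binomial variables,

$$\mathbb E[T\mathbf 1_H]=Nq\;\mathbb P\big(\mathrm{Bin}(N-1,q)+\mathrm{Bin}(N,1-q)=N-1\big).$$

This sum has mean $N-q$ and variance $(2N-1)q(1-q)=(1+o(1))N/(2\pi\kappa^2)$. By (5), the probability is $(1+o(1))\kappa\tau$. ∎

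## Appendix C. Proofs for Section 5

**Proof of Proposition 1.** If $b\le\theta+m_J$, then $\phi(b)=Ah(b-\theta)$. Otherwise $\phi(b)=\int_b^1g$. In both cases $0\le\phi(b)\le1/(2W)$. Also $\phi(b)=0$ when $b-\theta\le m_1$.

For a winner, (1) gives $b-p\ge(b-\theta)/2$. Since $m_1\ge1/W$, it follows that $p+\phi(b)\le b$. Rebates are nonnegative, so the mechanism is individually rational in every outcome. The budget balances by construction.

If $\phi(b)>0$, then $A>0$ and $b<z_{N-W}$. So a buyer who pays a fee has overall rank in $(N-W,N]$. There are at most $W$ such buyers, and together they pay at most $1/2$. The same holds for sellers, so each rebate is at most $1/(2N)$.

A trade cancelled at level $j$ has reported surplus at most $2m_j$. The expected cancelled surplus is therefore at most

$$\sum_{j<J}2\delta_j\cdot2m_j\le4J\eta/S^2\le\eta/S.\qquad∎$$

**Proof of Proposition 2.** Define

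$$e(b)=\frac12\int_0^b\mathbf 1\{D(t)=N-1\}\,dt+\phi(b).$$

A buyer who trades pays $\theta+e(b)$. If he wins, then $0\le e(b)\le b-\theta$, and if he loses, then $e(b)=0$. Apart from the rebate, his expected payoff is

$$\mathbb E[(v-\theta)\mathbf 1\{\text{trades}\}]-\mathbb E\,e(b)+\mathbb E[e(b)\mathbf 1\{\text{cancelled}\}].$$

When his trade is cancelled, $b-\theta\le2(b-p)$ is at most twice the reported surplus of that trade. By Proposition 1, for every bid $b$,

$$\mathbb E[(b-\theta)\mathbf 1\{\text{cancelled}\}]\le2\tau/S .$$

His truthful payoff is therefore at least

$$\mathbb E(v-\theta)^+-\mathbb E\,e(v)-2\tau/S,$$

and his payoff from bidding $b$ is at most

$$\mathbb E(v-\theta)^+-\Lambda(v,b)-\mathbb E\,e(b)+2\tau/S+1/(2N).$$

It remains to evaluate $\mathbb E\,e$. The condition $N-W\le D(t)\le N-1$ is equivalent to $\theta\le t<z_{N-W}$. So $g$ differs from $\mathbf 1\{N-W\le D(t)\le N-1\}/(2W)$ by at most $m_J/(2W)\le\tau/S$ in $L^1[0,1]$. By Lemma 1(b), the expectation of the latter function is within $CW/N\le C\tau/S$ of $\frac12\mathbb P(D(t)=N-1)$. Thus

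$$\int_0^1\Big|\mathbb Eg(t)-\tfrac12\mathbb P(D(t)=N-1)\Big|\,dt\le C\tau/S .$$

With Lemma 1(a), this gives the bound on $\mathbb EA$. It also gives $|\mathbb E\,e(b)-\mathbb E[Ah(b-\theta)]|\le C\tau/S$ for every $b$. Subtracting the two payoff bounds completes the proof. ∎

**Proof of Proposition 3.** Let $X$ be the number of traders who outrank the buyer when he bids $b$. Let $Y$ be the number of those whose bids are at most $b+m_j$. He wins exactly when $X\le N-1$. Since $1/W\le S^2\tau$, it suffices to bound the probability in question below by $4S^2\tau/m_{j+1}$.

*Case 1: $\mathbb EY\le k_j/(4S^3)$.* Markov's inequality gives $\mathbb P(Y\ge k_j)\le1/(4S^3)$. By Lemma 2 and (3),

$$\mathbb P(\theta-\theta_s>m_j/2)\le C\tau/m_1\le CS^{-4}\le1/(4S^3).$$

So with probability at least $1/(2S^3)$, the event $\mathcal E_j(b)$ occurs, $Y<k_j$ and $\theta_s\ge\theta-m_j/2$.

On this event he wins, and $\theta\le p\le b\le\theta+m_j$. Hence he is on the list in the buyer test of level $j$. Everyone ahead of him on the list is counted by $Y$, so his position is at most $k_j$. The highest-ranked winning seller bids $\theta_s$. Since $p\le\theta+m_j/2$, we have $\theta_s\ge p-m_j$.

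His trade is therefore cancelled with conditional probability at least $\delta_j/k_j\ge S^6\tau/(2m_{j+1})$. The probability in question is at least $S^3\tau/(4m_{j+1})$, which suffices for large $N$.

*Case 2: $\mathbb EY>k_j/(4S^3)$.* On $\mathcal E_j(b)$, the condition $A>0$ gives $z_{N-W}>\theta+m_J\ge b$. Hence

$$\mathbb P(N-W\le X\le N-1)\ge S^{-3}.$$

One of these $W$ values of $X$ has probability at least $1/(S^3W)\ge\tau/(2S)$. Since $W/N\le2\tau/S^2$, Lemma 1(b) gives

$$\mathbb P(X=i)\ge\frac{\tau}{4S}\qquad(N\le i\le N+W).\tag{6}$$

Put $\nu=k_j/(8\lambda S^3)$. By (4), $8\le\nu\le W$. By Assumption 1, each other trader is counted by $Y$ with probability at least $\mathbb EY/(2\lambda N)\ge\nu/N$.

Condition on the set of traders who outrank the buyer. Its members are counted by $Y$ independently, each with probability at least $\nu/N$. So, given $X=i\ge N$, the variable $Y$ stochastically dominates $\mathrm{Bin}(N,\nu/N)$. By Chebyshev's inequality, $Y\ge\nu/2$ with conditional probability at least $1/2$.

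Suppose $N\le X\le N-1+\lfloor\nu/2\rfloor$ and $Y\ge\nu/2$. Then the buyer loses. Also $D(b+m_j)=X-Y\le N-1$, which means $\theta\le b+m_j$. By (6), this happens with probability at least

$$\frac\nu4\cdot\frac\tau{4S}\cdot\frac12=\frac{k_j\tau}{256\lambda S^4}\ge\frac{S^3\tau}{256\lambda\,m_{j+1}},$$

which again suffices for large $N$. ∎

**Proof of Theorem 4.** Fix $R\ge2$ and suppose $L\ge R^4$. For large $N$ we have $\ln(L/R^2)\ge\frac12\ln L$ and $\ln(R\sqrt N)\le2\ln\sqrt N$. Therefore

$$J_-\le K+3.\tag{7}$$

Also $\ln(\sqrt N/S^7)\ge\frac12\ln\sqrt N$ and $\ln(LS^{18})\le19\max(\ln L,\ln S)$. Therefore

$$J_+\ge\min\left\{K,\ \log_2\Big(1+\frac{\ln\sqrt N}{\ln S}\Big)\right\}-6\ge(1-o(1))K-6.\tag{8}$$

The last step holds because $K\le\log_2\ln N$, while the second entry of the minimum is asymptotic to $\log_2\ln N$.

(i) Choose $R$ so that the term $C/R$ in Theorem 1 is at most $1/2$, and set $c=R^{-4}$. Combine Theorems 1 and 3 with (7), (8) and $J_+\ge1$.

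(ii) By passing to subsequences, we may assume that $K\to\infty$ or that $K$ is bounded. In the first case, apply Theorems 1 and 3 with (7) and (8), and then let $R\to\infty$.

In the second case, $\ln L$ is at least a constant multiple of $\ln N$. For fixed $R$, the base-two logarithms in the definitions of $J_-$ and $J_+$ are then positive and equal to $K+o(1)$. Since $K$ stays away from the positive integers, $J_-=J_+=\lceil K\rceil$ for large $N$. Apply Theorems 1 and 3, and let $R\to\infty$.

(iii) Put $\eta_1=\tau/\ln N$ and $\eta_2=\kappa\tau/\log_2\ln N$. Both give $K\sim\log_2\ln N$. By (ii),

$$\sigma^*(\eta_1)\sim\sigma^*(\eta_2)\sim\frac{\kappa\tau}{2\log_2\ln N}.$$

Since $\eta_1$ is of smaller order than this quantity, it yields the upper bound. Every admissible mechanism has either inefficiency above $\eta_2$ or susceptibility at least $\sigma^*(\eta_2)$, which yields the lower bound. ∎

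## References

Azevedo, E., E. Budish. 2019. Strategy-proofness in the large. *Review of Economic Studies* 86.

Babaioff, M., N. Nisan. 2004. Concurrent auctions across the supply chain. *Journal of Artificial Intelligence Research* 21.

Balseiro, S., O. Besbes, F. Castro. 2024. Mechanism design under approximate incentive compatibility. *Operations Research* 72.

Bei, X., B. Li, W. Wu, S. Zhou. 2026. Second-best gains from trade in matching markets. arXiv:2609.18724.

Carroll, G. 2012. The efficiency-incentive tradeoff in double auction environments. In *Approaches to Mechanism Design with Boundedly Rational Agents*, Ph.D. thesis, MIT.

Chatterjee, K., W. Samuelson. 1983. Bargaining under incomplete information. *Operations Research* 31.

Fountoulakis, N., M. Kang, T. Makai. 2020. Resolution of a conjecture on majority dynamics: Rapid stabilisation in dense random graphs. arXiv:1910.05820.

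Gresik, T., M. Satterthwaite. 1989. The rate at which a simple market converges to efficiency as the number of traders increases. *Journal of Economic Theory* 48.

Le, T., S. Hämäläinen, C. Barilla. 2026. The fiscal limits of efficient trade. arXiv:2610.34460.

Lubin, B., D. Parkes. 2012. Approximate strategyproofness. *Current Science* 103.

McAfee, R. P. 1992. A dominant strategy double auction. *Journal of Economic Theory* 56.

Myerson, R., M. Satterthwaite. 1983. Efficient mechanisms for bilateral trading. *Journal of Economic Theory* 29.

Perchet, V., P. Rigollet, S. Chassang, E. Snowberg. 2016. Batched bandit problems. *Annals of Statistics* 44.

Pitman, J. 1997. Probabilistic bounds on the coefficients of polynomials with only real zeros. *Journal of Combinatorial Theory, Series A* 77.

Rustichini, A., M. Satterthwaite, S. Williams. 1994. Convergence to efficiency in a simple market with incomplete information. *Econometrica* 62.

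Satterthwaite, M., S. Williams. 2002. The optimality of a simple market mechanism. *Econometrica* 70.

Williams, S. 1999. A characterization of efficient, Bayesian incentive compatible mechanisms. *Economic Theory* 14.

Wilson, R. 1985. Incentive efficiency of double auctions. *Econometrica* 53.
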